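# Weighted composition operators on plane domains and Riemann surfaces: from weak supercyclicity to the Frequent Hypercyclicity Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every plane domain, and on every open Riemann surface of finite genus, we prove that a weakly supercyclic weighted composition operator satisfies the Frequent Hypercyclicity Criterion. It is therefore mixing, chaotic and frequently hypercyclic. This strengthens the main theorem of Bès and Foster and proves their conjecture. On arbitrary open Riemann surfaces we characterize hypercyclicity and $N$-supercyclicity. Hypercyclicity still implies the Criterion, but in infinite genus supercyclicity does not imply hypercyclicity. Finally, we construct a hypercyclic, non-mixing composition operator on $\mathcal O(\mathbb C^*\times\mathbb C)$, answering a question of Zając.

## 1. Introduction

Let $X$ be an open (connected, non-compact) Riemann surface, and let $\mathcal O(X)$ be its Fréchet space of holomorphic functions. For $\omega\in\mathcal O(X)$ and a holomorphic map $\psi:X\to X$ put
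$$Tf=C_{\omega,\psi}f=\omega\cdot(f\circ\psi).$$

An operator $T$ is *hypercyclic* if it has a dense orbit. It is *$N$-supercyclic* if $\bigcup_{n\ge0}T^nF$ is dense for some subspace $F$ of dimension at most $N$. *Supercyclic* means $1$-supercyclic. The prefix *weakly* refers to density in the weak topology.

The operator satisfies the *Frequent Hypercyclicity Criterion* (FHC) if there are a dense set $\mathcal D$ and a map $S:\mathcal D\to\mathcal D$ such that, for $f\in\mathcal D$, we have $TSf=f$ and both $\sum T^nf$ and $\sum S^nf$ converge unconditionally. The FHC implies that $T$ is mixing, chaotic and frequently hypercyclic [2, 6].

Call $(\omega,\psi)$ **admissible** if:

- $\omega$ is zero-free and $\psi$ is injective;
- $\psi(X)$ is Runge in $X$, that is, the restriction $\mathcal O(X)\to\mathcal O(\psi(X))$ has dense range;
- $\psi$ is strongly run-away, that is, for each compact $K$ we have $\psi^n(K)\cap K=\emptyset$ for all large $n$.

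### Previous results

Hypercyclicity on plane domains was characterized by Grosse-Erdmann and Mortini [12] for $\omega=1$, and by Goliński and Przestacki [11] in general. Bès [4] proved that weak supercyclicity is equivalent to mixing on simply connected domains. Beltrán-Meneu, Jordá and Murillo-Arcila [3] excluded weak supercyclicity for $\omega=1$ on $\mathbb C^*=\mathbb C\setminus\{0\}$ and $\mathbb D^*=\mathbb D\setminus\{0\}$. The recent preprint [16] studies cyclicity, supercyclicity and hypercyclicity on the disc. I have not seen its full text and claim no priority for the disc.

The strongest results I know for general plane domains are those of Bès and Foster [5]:

- Hypercyclicity is equivalent to mixing.
- Supercyclicity is equivalent to mixing, except possibly when $X\cong\mathbb D^*$ and $\psi$ is not an automorphism.
- Hypercyclicity is equivalent to the FHC on $\mathbb C^*$ and $\mathbb D^*$.

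They conjecture that the exception in the second statement does not occur. For Stein manifolds, Zając [15] characterized the hypercyclic unweighted composition operators and asked whether they are all hereditarily hypercyclic.

### New results

Suppose that $X$ is conformally equivalent to $\mathbb C^*$ or $\mathbb D^*$ and that $(\omega,\psi)$ is admissible. The identification can then be chosen so that $\psi$ extends to $0$ with an attracting fixed point there (Lemma 7). In that coordinate put
$$\kappa=\frac1{2\pi i}\int_{|z|=1/2}\frac{d\omega}{\omega}.$$

**Theorem A.** *Let $X$ be a plane domain, or any open Riemann surface of finite genus. The following are equivalent.*

1. *$T$ is weakly $N$-supercyclic for some $N$.*
2. *$T$ satisfies the FHC.*
3. *$(\omega,\psi)$ is admissible, and $\kappa\ge1$ if $X$ is conformally equivalent to $\mathbb C^*$ or $\mathbb D^*$.*

*In particular, weak supercyclicity, supercyclicity, hypercyclicity, mixing, chaos and frequent hypercyclicity are all equivalent.*

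For plane domains, condition 3 is a form of the hypercyclicity condition of [11]. Theorem A goes beyond [5] in three ways. It removes the exceptional case, which proves the conjecture. It weakens the hypothesis to weak $N$-supercyclicity. It also gives the FHC on every domain, including the infinitely connected ones.

For general surfaces, let $T'$ be the transpose of $T$, and let
$$E(T)=\{\mu\in\mathcal O(X)':P(T')\mu=0\text{ for some polynomial }P\neq0\}$$
be the span of its generalized eigenvectors. We use the same notation for other operators. An admissible pair has an *orbit surface* $Y$, which carries line bundles $\mathcal L_\lambda$ for $\lambda\in\mathbb C^*$ (see §4):
$$Y=X/\big(x\sim\psi(x)\big),\qquad \mathcal L_\lambda=(X\times\mathbb C)/\big((x,\xi)\sim(\psi(x),\lambda\xi/\omega(x))\big).$$
Write $\mathcal L=\mathcal L_1$.

**Theorem B.** *Let $X$ be any open Riemann surface.*

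1. *$T$ is weakly hypercyclic $\iff$ $T$ satisfies the FHC $\iff$ $(\omega,\psi)$ is admissible and $E(T)=0$.*
2. *For $N\geq 1$: $T$ is weakly $N$-supercyclic $\iff$ $T$ is $N$-supercyclic $\iff$ $(\omega,\psi)$ is admissible and $\dim E(T)\le N$.*
3. *Let $(\omega,\psi)$ be admissible. If $Y$ is non-compact, then $E(T)=0$. If $Y$ is compact of genus $g$, then*
$$\dim\ker(T'-\lambda)=\dim H^1(Y,\mathcal L_\lambda)\qquad(\lambda\in\mathbb C^*).$$
*In that case $E(T)=0$ if $\deg\mathcal L\ge2g-1$, and $\dim E(T)=\infty$ if $\deg\mathcal L\le g-1$.*

Neither finite genus in Theorem A nor dimension one in Theorem B can be dropped.

**Theorem C.**

1. *On some open Riemann surface there is a supercyclic, non-hypercyclic $C_{\omega,\psi}$ with $\psi$ an automorphism.*
2. *There is an automorphism $\psi$ of $\mathbb C^*\times\mathbb C$ such that $f\mapsto f\circ\psi$ is hypercyclic on $\mathcal O(\mathbb C^*\times\mathbb C)$, but is neither mixing nor hereditarily hypercyclic.*

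**Method.** We make $\psi$ invertible by a direct limit, as in the iteration models of Cowen [8] and Arosio–Bracci [1]. When $Y$ is compact we use the Floquet transform for periodic elliptic equations (see Kuchment [13]), and we integrate eigenvector fields as Bayart and Grivaux do [2]. The key step is a completeness theorem for eigenvectors (Proposition 6), which rests on recurrence in the Jacobian of $Y$. No result of [5] or [11] is used.

## 2. Standard tools

We use Birkhoff's transitivity theorem. On compact surfaces we use Hodge theory, elliptic regularity, Serre duality and the Riemann–Roch theorem. We also need the following facts.

**(F1)** An open Riemann surface is Stein. On it, every holomorphic line bundle is trivial, $\bar\partial$ maps the smooth functions onto the smooth $(0,1)$-forms, and finite jets of holomorphic functions can be prescribed at finitely many points [10, §§25, 26, 30]. Holomorphic functions on a closed complex submanifold of a Stein manifold extend to the whole manifold (Cartan).

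**(F2)** A holomorphic self-map of a hyperbolic Riemann surface has an attracting fixed point, or is strongly run-away, or has finite order, or is conjugate to an irrational rotation of a disc, punctured disc or annulus [14, Theorem 5.2].

**(F3)** No operator on $\mathbb C^{N+1}$ is $N$-supercyclic [7].

**(F4)** (Abstract Mittag-Leffler theorem.) Consider an inverse sequence of Fréchet spaces whose connecting operators have dense range. Its limit projects onto a dense subspace of each term.

## 3. Necessary conditions

**Lemma 1.** *If $T$ is weakly $N$-supercyclic, then $(\omega,\psi)$ is admissible and $\dim E(T)\le N$.*

*Proof.* Let $F$ be a subspace of dimension at most $N$ with weakly dense orbit.

If a functional $\ell\ne0$ satisfied $T'\ell=0$, the orbit would lie in the proper weakly closed set $F\cup\ker\ell$. So $T$ has dense range, and hence $\omega$ is zero-free. If $\psi(x)=\psi(y)$ with $x\neq y$, the nonzero functional $\omega(y)\delta_x-\omega(x)\delta_y$ would annihilate the range. So $\psi$ is injective. Now $T$ is the restriction $\mathcal O(X)\to\mathcal O(\psi(X))$ followed by an isomorphism, so $\psi(X)$ is Runge.

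Suppose $\dim E(T)>N$. By triangularization, $E(T)$ contains a $T'$-invariant subspace $M$ of dimension $N+1$. The natural surjection $\mathcal O(X)\to M^*$ is weakly continuous and intertwines $T$ with an operator on $M^*$. That operator is $N$-supercyclic, contradicting (F3). Thus $\dim E(T)\le N$.

It follows that $\psi$ has no periodic point. Indeed, for each $j$, the functionals depending only on the $j$-jets along a cycle would form a finite-dimensional $T'$-invariant space of dimension greater than $j$.

Suppose that $\psi$ is not strongly run-away. The non-hyperbolic open surfaces are $\mathbb C$ and $\mathbb C^*$, and their injective self-maps are $az+b$ and $az^{\pm1}$ respectively. Together with (F2), this leaves only the case
$$X=\{r_1<|z|<r_2\},\quad 0\le r_1<r_2\le\infty,\qquad\psi(z)=az,$$
where $|a|=1$ and $a$ is not a root of unity. We extend the quotient argument of [3, 5].

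Let $f_1,\dots,f_p$ be a basis of $F$. Every forward orbit of $\psi$ is a set of uniqueness. So there are distinct integers $j_1,\dots,j_p\ge1$ with $\det\big(f_i(a^{j_l}z)\big)\not\equiv0$. Choose a circle $\Gamma\subset X$ centred at $0$ on which this determinant has no zero. Cramer's rule gives
$$|f(z)|\le C\max_l|f(a^{j_l}z)|\qquad(f\in F,\ z\in\Gamma).$$
Put $\omega_n(z)=\prod_{i=0}^{n-1}\omega(a^iz)$, so that $T^nf(z)=\omega_n(z)f(a^nz)$. The identity
$$\omega_n(z)\,\omega_j(a^nz)=\omega_j(z)\,\omega_n(a^jz)$$
shows that $|\omega_n(z)/\omega_n(a^{j_l}z)|$ is bounded on $\Gamma$, uniformly in $n$. Fix $z_0\in\Gamma$. Every $h\in\bigcup_nT^nF$ then satisfies
$$|h(z_0)|\le C'\max_l|h(a^{j_l}z_0)|,$$
with $C'$ independent of $h$. This inequality defines a proper weakly closed set, a contradiction. ∎

## 4. The orbit surface

In §§4 and 5 the pair $(\omega,\psi)$ is admissible. In particular $T$ has dense range.

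Let $\widehat X$ be the direct limit of $X\xrightarrow{\psi}X\xrightarrow{\psi}\cdots$. It is an increasing union of open copies $X=X_0\subset X_1\subset\cdots$ of $X$, so it is an open Riemann surface. The map $\psi$ extends to an automorphism $\varphi$ of $\widehat X$, and $X_n=\varphi^{-n}(X)$.

Each compact subset of $\widehat X$ is mapped into $X$ by all large powers of $\varphi$. Since $\psi$ is strongly run-away, $\varphi$ generates a free, properly discontinuous action of $\mathbb Z$. Thus $Y=\widehat X/\langle\varphi\rangle$ is a Riemann surface, and the projection $q:\widehat X\to Y$ is an infinite cyclic covering.

Apply the same construction to the map $(x,\xi)\mapsto(\psi(x),\xi/\omega(x))$ of $X\times\mathbb C$. This gives the holomorphic line bundle $\mathcal L$ on $Y$, together with a trivialization of $q^*\mathcal L$ over each $X_n$.

Let $\mathcal H$ be the Fréchet space of holomorphic sections of $q^*\mathcal L$. Its topology is also given by local $L^2$ norms. Pull-back by $\varphi$ defines an invertible operator $U$ on $\mathcal H$. We also write $U$ for this pull-back on forms with values in bundles lifted from $Y$. Restriction to $X$ gives a map
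$$\rho:\mathcal H\to\mathcal O(X),\qquad \rho U=T\rho .$$
Sections of $\mathcal L_\lambda$ over an open set $W\subset Y$ correspond to sections $f$ of $q^*\mathcal L$ over $q^{-1}(W)$ satisfying $Uf=\lambda f$.

**Lemma 2.** *The map $\rho$ is injective and has dense range. Its transpose maps $E(T)$ isomorphically onto $E(U)$, intertwining $T'$ and $U'$.*

*Proof.* Injectivity follows from the identity theorem. In the given trivializations, restriction from $X_{n+1}$ to $X_n$ is the operator $T$. So $\mathcal H$ is the inverse limit of $\mathcal O(X)\xleftarrow{T}\mathcal O(X)\xleftarrow{T}\cdots$, and (F4) gives density. Hence $\rho'$ is injective, and $U'\rho'=\rho'T'$.

It remains to show that every finite-dimensional $U'$-invariant space $M$ lies in the range of $\rho'$. All elements of $M$ are continuous for the supremum norm on one compact set $K$. Choose $n$ with $\varphi^n(K)\subset X$. Since $U$ is invertible, $M=(U')^nM$. So the elements of $M$ are continuous for the supremum norm on $\varphi^n(K)$, and they factor through $\rho$ by Hahn–Banach. ∎

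For $r>0$ define
$$\mathcal S_r=\Big\{f\in\mathcal H:\ \sum_{n\in\mathbb Z}r^{-n}p(U^nf)<\infty\text{ for every continuous seminorm }p\Big\}.$$
This subspace is invariant under $U$ and $U^{-1}$. Taking $\mathcal D=\rho\mathcal S_1$ and $S=\rho U^{-1}\rho^{-1}$, we obtain
$$\mathcal S_1\text{ is dense in }\mathcal H\ \Longrightarrow\ T\text{ satisfies the FHC}.\tag{1}$$

There is a smooth function $\tau:\widehat X\to\mathbb R$ with
$$\tau\circ\varphi=\tau+1.$$
Indeed, such functions exist over evenly covered discs, and they can be glued by a partition of unity on $Y$. The form $\bar\partial\tau$ descends to a $(0,1)$-form $\alpha$ on $Y$.

**Proposition 3.** *If $Y$ is non-compact, then $T$ satisfies the FHC.*

*Proof.* By (F1), $\mathcal L$ is trivial. We may therefore identify $\mathcal H$ with $\mathcal O(\widehat X)$ and $U$ with $f\mapsto f\circ\varphi$. Solve $\bar\partial b=\alpha$ on $Y$. Then $u=\tau-b\circ q$ is holomorphic and $u\circ\varphi=u+1$.

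The map $(q,u):\widehat X\to Y\times\mathbb C$ is an injective immersion. It is also proper. Indeed, the preimage under $q$ of a compact set has the form $\bigcup_n\varphi^n(K)$ with $K$ compact, and $u\circ\varphi^n=u+n$. So $(q,u)$ embeds $\widehat X$ as a closed submanifold of the Stein manifold $Y\times\mathbb C$.

Let $f\in\mathcal O(\widehat X)$. Extend $fe^{u^2}$ to $Y\times\mathbb C$ and expand in the second variable. This gives a series converging in $\mathcal H$,
$$f=\sum_{j\ge0}(h_j\circ q)\,u^je^{-u^2},\qquad h_j\in\mathcal O(Y).$$
The image of the $j$-th term under $U^n$ is $(h_j\circ q)(u+n)^je^{-(u+n)^2}$. So each term belongs to $\mathcal S_1$, and (1) applies. ∎

## 5. Compact orbit surfaces

In this section $Y$ is compact of genus $g$. Then $\tau$ is proper. By Hodge theory we may add to $\tau$ a function lifted from $Y$ so that $d\tau$ descends to a harmonic form. Then $\alpha$ is harmonic. The function $e^{2\pi i\tau}$ descends to a unimodular function $\chi$ on $Y$.

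Fix Hermitian metrics on $Y$ and $\mathcal L$. Write $\|\cdot\|$ for $L^2$ norms on $Y$, write $W^1$ for the first $L^2$ Sobolev spaces, and let $K_Y$ be the canonical bundle. For $s\in\mathbb C$ define
$$D_s\sigma=\bar\partial\sigma+s\alpha\,\sigma,\qquad A_sw=\bar\partial w-s\,\alpha\wedge w.$$
Here $\sigma$ is a section of $\mathcal L$, and $w$ is a section of $K_Y\otimes\mathcal L^{-1}$, that is, an $\mathcal L^{-1}$-valued $(1,0)$-form. Stokes' theorem gives
$$\int_Y\sigma\,A_sw=-\int_YD_s\sigma\wedge w.$$
Both operators are elliptic. So they are Fredholm from $W^1$ to $L^2$, their kernels consist of smooth sections, and the range of each is the annihilator of the kernel of the other. We also have
$$\bar\partial(e^{s\tau}q^*\sigma)=e^{s\tau}q^*D_s\sigma,\qquad \bar\partial(e^{-s\tau}q^*w)=e^{-s\tau}q^*A_sw,\tag{2}$$
$$A_{s+2\pi i}(\chi w)=\chi A_sw.\tag{3}$$

The map $\sigma\mapsto e^{s\tau}q^*\sigma$ identifies $\mathcal L$ with $\mathcal L_{e^s}$ as smooth bundles. By (2), $D_s$ becomes the Cauchy–Riemann operator of $\mathcal L_{e^s}$. In particular, all the bundles $\mathcal L_\lambda$ have the same degree.

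**Lemma 4.** *Let $\lambda=e^s$. Then*
$$\ker(U-\lambda)=\{e^{s\tau}q^*\sigma:\sigma\in\ker D_s\}\cong H^0(Y,\mathcal L_\lambda),$$
$$\dim\ker(U'-\lambda)=\dim H^1(Y,\mathcal L_\lambda)=\dim\ker A_s.$$
*Moreover, $P(U)$ has closed range for every polynomial $P\ne0$.*

*Proof.* Let $\mathcal E^0$ and $\mathcal E^{0,1}$ be the spaces of smooth sections and smooth $(0,1)$-forms on $\widehat X$ with values in $q^*\mathcal L$. By (F1), the sequence
$$0\to\mathcal H\to\mathcal E^0\xrightarrow{\bar\partial}\mathcal E^{0,1}\to0$$
is exact, and its maps commute with $U-\lambda$.

The operator $U-\lambda$ is surjective on $\mathcal E^0$. To see this, write $h=h_++h_-$, with $h_+$ supported in $\{\tau\ge0\}$ and $h_-$ in $\{\tau\le1\}$. The locally finite sum
$$\sum_{n\ge1}\lambda^{n-1}U^{-n}h_+-\sum_{n\ge0}\lambda^{-n-1}U^nh_-$$
is a preimage of $h$.

By (2), the map induced by $\bar\partial$ between the kernels of $U-\lambda$ in $\mathcal E^0$ and $\mathcal E^{0,1}$ is $D_s$. The snake lemma therefore identifies the kernel and cokernel of $U-\lambda$ on $\mathcal H$ with those of $D_s$. These are $H^0(Y,\mathcal L_\lambda)$ and $H^1(Y,\mathcal L_\lambda)$.

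Since $U$ is invertible, factoring $P$ shows that $P(U)$ has range of finite codimension. Such a range is closed by the open mapping theorem. The dimension formula follows by duality. ∎

The next lemma gives one estimate on vertical lines arbitrarily far to the left and to the right.

**Lemma 5.** *Let $t\in\mathbb R$, and suppose that $A_s$ is injective whenever $\operatorname{Re}s=t$. Then there are $c>0$ and integers $n_k\to\infty$ such that*
$$\|A_sw\|\ge c\|w\|\qquad\text{for all }w\in W^1\text{ whenever }\operatorname{Re}s=t\pm n_k.$$

*Proof.* An injective Fredholm operator is bounded below, and $\|(A_s-A_{s'})w\|\le C|s-s'|\,\|w\|$. Compactness of the segment $[t,t+2\pi i]$, together with (3), gives $c>0$ such that
$$\|A_sw\|\ge2c\|w\|\qquad(\operatorname{Re}s=t).$$

The form $\beta=2\operatorname{Re}\big(\alpha/(2\pi i)\big)$ is real and harmonic, and $\alpha=2\pi i\beta^{0,1}$. The real harmonic forms with integer periods form a full lattice in the $2g$-dimensional space of real harmonic forms. By Dirichlet's approximation theorem there are integers $n_k\to\infty$ and lattice elements $\eta_k$ with $n_k\beta-\eta_k\to0$ uniformly on $Y$.

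The functions $G_k(y)=\exp\big(2\pi i\int_{y_0}^y\eta_k\big)$ are well defined on $Y$ and unimodular. They satisfy $\bar\partial G_k=2\pi i\,\eta_k^{0,1}G_k$. Hence
$$A_{s\pm n_k}(G_k^{\pm1}w)=G_k^{\pm1}\Big(A_sw\mp2\pi i\,(n_k\beta-\eta_k)^{0,1}\wedge w\Big).$$
For large $k$ the last term has norm at most $c\|w\|$. Multiplication by $G_k^{\pm1}$ is a bijection of $W^1$ that preserves $L^2$ norms. Discarding finitely many $k$ proves the lemma. ∎

**Proposition 6.** *Suppose $\dim E(U)<\infty$. Let $r=e^t$ be a positive number that is not the modulus of an eigenvalue of $U'$. Let $\mathcal V_r$ be the span of the spaces $\ker(U-\lambda)$ with $|\lambda|=r$. Then:*

1. *$\mathcal V_r\subset\overline{\mathcal S_r}$.*
2. *Every $\mu\in\mathcal H'$ that annihilates $\mathcal V_r$ belongs to $E(U)$.*
3. *$\deg\mathcal L\ge g$.*

*Proof.* By Lemma 4, the set $\Sigma=\{s:\ker A_s\ne0\}$ is a finite union of cosets of $2\pi i\mathbb Z$. It misses the line $\operatorname{Re}s=t$.

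**Part 1.** Let $\operatorname{Re}s_0=t$ and $\sigma\in\ker D_{s_0}$. Since $A_{s_0}$ is injective, $D_{s_0}$ is surjective, and it has a bounded right inverse $B_0$. We have $D_s=D_{s_0}\big(I+(s-s_0)B_0\alpha\big)$, where $\alpha$ acts by multiplication. For $s$ near $s_0$,
$$\sigma_s=\big(I+(s-s_0)B_0\alpha\big)^{-1}\sigma$$
therefore lies in $\ker D_s$ and depends holomorphically on $s$.

For small real $\theta$ put $\Phi(\theta)=e^{(s_0+i\theta)\tau}q^*\sigma_{s_0+i\theta}$. This is a smooth $\mathcal H$-valued function with $U\Phi(\theta)=e^{s_0+i\theta}\Phi(\theta)$. Let $\zeta$ be a smooth function supported near $0$, and put $f_\zeta=\int\zeta(\theta)\Phi(\theta)\,d\theta$. Then
$$U^nf_\zeta=e^{ns_0}\int e^{in\theta}\zeta(\theta)\Phi(\theta)\,d\theta\qquad(n\in\mathbb Z).$$
Two integrations by parts give $r^{-n}p(U^nf_\zeta)=O(n^{-2})$ for each continuous seminorm $p$. So $f_\zeta\in\mathcal S_r$. Letting $\zeta$ run through an approximate identity, we get $\Phi(0)=e^{s_0\tau}q^*\sigma\in\overline{\mathcal S_r}$.

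**Part 2.** By the Hahn–Banach and Riesz theorems,
$$\mu(f)=\int_{\widehat X}f\,m,$$
where $m$ is an $L^2$ two-form with values in $q^*\mathcal L^{-1}$, supported in some compact set $\{|\tau|\le R\}$. We shall find a polynomial $P\neq0$ and a compactly supported $v$ with $\bar\partial v=P(U^{-1})m$.

*Step 1: the Floquet transform.* Define a form $m_s$ on $Y$ by the locally finite sum
$$q^*m_s=\sum_{n\in\mathbb Z}U^n(e^{s\tau}m)=e^{s\tau}\sum_{n\in\mathbb Z}e^{ns}U^nm.\tag{4}$$
The map $s\mapsto m_s$ is entire with values in $L^2$, and
$$m_{s+2\pi i}=\chi m_s,\qquad\|m_s\|\le Ce^{R|\operatorname{Re}s|}.\tag{5}$$
For $\sigma\in\ker D_s$ we have $\int_Y\sigma m_s=\mu(e^{s\tau}q^*\sigma)$. This vanishes when $\operatorname{Re}s=t$. So $m_s$ lies in the range of $A_s$ for all $s$ on that line.

*Step 2: a meromorphic solution.* Let $B:L^2\to W^1$ be a bounded left inverse of $A_t$. Then $BA_s=I-(s-t)\mathcal K$, where $\mathcal Kw=B(\alpha\wedge w)$. The operator $\mathcal K$ is compact on $W^1$ by Rellich's theorem. By Riesz–Schauder theory,
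$$w_s=\big(I-(s-t)\mathcal K\big)^{-1}Bm_s$$
is a meromorphic $W^1$-valued function on $\mathbb C$.

If $s$ is near $t$ and $\operatorname{Re}s=t$, then $m_s=A_sw$ for some $w$, and the formula gives $w_s=w$. By the identity theorem,
$$A_sw_s=m_s$$
holds on $\mathbb C$ as an identity of meromorphic functions.

At a pole $s_0$, the leading Laurent coefficient of $w_s$ lies in $\ker A_{s_0}$. So all poles lie in $\Sigma$. Outside $\Sigma$, injectivity together with (3) and (5) gives $w_{s+2\pi i}=\chi w_s$. The order of a pole is therefore constant along each coset of $2\pi i\mathbb Z$. Hence there is a polynomial $P\ne0$ such that $P(e^s)w_s$ is entire.

*Step 3: inversion.* Put
$$V_s=P(e^s)\,e^{-s\tau}q^*w_s.$$
This is an entire, $2\pi i$-periodic function of $s$ with values in $W^1_{\rm loc}$ on $\widehat X$. By Cauchy's theorem,
$$v=\frac1{2\pi}\int_0^{2\pi}V_{x+i\theta}\,d\theta$$
does not depend on $x\in\mathbb R$. By (2) and (4), $\bar\partial V_s=P(e^s)\sum_ne^{ns}U^nm$. Averaging gives
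$$\bar\partial v=P(U^{-1})m.$$

*Step 4: compact support.* By Lemma 5 and (5), $\|w_s\|\le Ce^{R|\operatorname{Re}s|}$ on the lines $\operatorname{Re}s=t\pm n_k$, with $C$ independent of $k$. Put $R'=R+\deg P+1$. For a compact set $K\subset\{\tau\ge R'\}$ and $x=t+n_k>0$ we obtain
$$\|v\|_{L^2(K)}\le C_K\,e^{x\deg P}\,e^{-xR'}\,e^{xR}=C_Ke^{-x}.$$
Letting $k\to\infty$ shows that $v=0$ on $K$. In the same way, the choice $x=t-n_k$ shows that $v=0$ on $\{\tau\le-R'\}$. So $v$ has compact support.

For every $f\in\mathcal H$, a change of variables and Stokes' theorem now give
$$\mu\big(P(U)f\big)=\int_{\widehat X}f\,P(U^{-1})m=\int_{\widehat X}d(fv)=0.$$
Thus $P(U')\mu=0$.

**Part 3.** The space $\mathcal H'$ is infinite-dimensional, so Part 2 shows that $\mathcal V_r\ne0$. For some $\lambda$ with $|\lambda|=r$ we therefore have $H^0(Y,\mathcal L_\lambda)\ne0$ and $H^1(Y,\mathcal L_\lambda)=0$. Riemann–Roch gives $\deg\mathcal L+1-g>0$. ∎

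## 6. Proof of Theorem B

**Part 1.** Let $f$ have a weakly dense orbit. The pair is admissible by Lemma 1. If $T'\ell=\lambda\ell$ with $\ell\neq0$, then $\{\lambda^n\ell(f)\}$ would be dense in $\mathbb C$, which is impossible. So $E(T)=0$.

Conversely, suppose the pair is admissible and $E(T)=0$. If $Y$ is non-compact, Proposition 3 gives the FHC. If $Y$ is compact, Lemma 2 and Proposition 6 with $r=1$ show that no nonzero functional annihilates $\mathcal S_1$. So $\mathcal S_1$ is dense, and (1) gives the FHC. Finally, the FHC implies hypercyclicity.

**Part 3.** If $Y$ is non-compact, Proposition 3 and Part 1 give $E(T)=0$. Let $Y$ be compact. The dimension formula follows from Lemmas 2 and 4. Also, $0$ is not an eigenvalue of $T'$, because $T$ has dense range. If $\deg\mathcal L\ge2g-1$, every $H^1(Y,\mathcal L_\lambda)$ vanishes, so $E(T)=0$. If $\deg\mathcal L\le g-1$, then $\dim E(T)=\infty$ by Proposition 6(3).

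**Part 2.** By Lemma 1 and Part 1, it remains to show that $T$ is $N$-supercyclic when the pair is admissible and $1\le\dim E(T)\le N$. In this case $Y$ is compact, by Part 3. Let
$$Z=\{f\in\mathcal H:\mu(f)=0\text{ for all }\mu\in E(U)\}.$$
This is a closed invariant subspace of codimension $\dim E(T)$.

Let $P$ be the minimal polynomial of $U'$ on $E(U)$. For each polynomial $Q\ne0$, the range of $Q(U)P(U)$ is closed by Lemma 4, and its annihilator is $E(U)$. So this range equals $Z$. Taking first $Q=1$ and then a general $Q$, we get $Q(U)Z=Z$.

Thus $Z$ is a divisible module over the principal ideal domain $\mathbb C[z]$, and hence an injective module. It therefore has a $U$-invariant complement $F$. Then $\mathcal H=F\oplus Z$ is a topological direct sum with $1\le\dim F\le N$, and $U$ is invertible on both summands. Write $U_F=U|_F$ and fix a norm on $F$.

If $f\in\mathcal S_r$, its component $x\in F$ satisfies $(r^{-1}U_F)^nx\to0$ both as $n\to+\infty$ and as $n\to-\infty$. In finite dimension this forces $x=0$. So $\mathcal S_r\subset Z$. By Proposition 6 and Hahn–Banach, $\mathcal S_r$ is dense in $Z$ for all but finitely many $r$. Choose two such values with
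$$r_1<\|U_F^{-1}\|^{-1},\qquad r_2>\|U_F\|.$$

On the separable Fréchet space $\operatorname{Hom}(F,Z)\cong Z^{\dim F}$ consider the invertible operator $\Theta J=UJU_F^{-1}$. For $J_i\in\operatorname{Hom}(F,\mathcal S_{r_i})$ we have, as $n\to\infty$,
$$\Theta^nJ_1=(r_1^{-n}U^nJ_1)(r_1^nU_F^{-n})\to0,\qquad \Theta^{-n}J_2=(r_2^{n}U^{-n}J_2)(r_2^{-n}U_F^{n})\to0.$$
So $J_1+\Theta^{-n}J_2$ tends to $J_1$, and its image under $\Theta^n$ tends to $J_2$. Both $J_i$ range over dense sets. Hence $\Theta$ is topologically transitive and has a hypercyclic vector $J$.

The graph $G=\{x+Jx:x\in F\}$ has dimension at most $N$, and
$$U^nG=\{x+(\Theta^nJ)x:x\in F\}.$$
For each $x\ne0$ the vectors $(\Theta^nJ)x$ are dense in $Z$. So $\bigcup_nU^nG$ is dense in $\mathcal H$. By Lemma 2, $\bigcup_nT^n(\rho G)$ is dense in $\mathcal O(X)$. ∎

## 7. Proof of Theorem A

**Lemma 7.** *Let $X$ have finite genus and let $(\omega,\psi)$ be admissible. Then $Y$ is compact if and only if $X$ is conformally equivalent to $\mathbb C^*$ or $\mathbb D^*$. In that case the identification can be chosen so that $\psi$ extends with an attracting fixed point at $0$. Moreover, $Y$ then has genus $1$ and $\deg\mathcal L=\kappa$.*

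*Proof.* Suppose that $Y$ is compact of genus $g$. The covering $q$ corresponds to a surjection $\pi_1(Y)\to\mathbb Z$, so $g\ge1$. Every primitive homology class is represented by a simple closed curve [9, Proposition 6.2]. So this surjection is the intersection number with a non-separating simple closed curve $\gamma$.

The complement of an open collar of $\gamma$ is a compact bordered surface of genus $g-1$. It lifts homeomorphically to $\widehat X$, and infinitely many disjoint translates of the lift lie in $X$. Since $X$ has finite genus, $g=1$.

An infinite cyclic cover of a torus is $\mathbb C^*$. After an inversion if necessary, $\widehat X=\mathbb C^*$ and $\varphi(z)=az$ with $0<|a|<1$. All large powers of $\varphi$ map $\{|a|\le|z|\le1\}$ into $X$. So $\Omega=X\cup\{0\}$ is a plane domain.

Since $q^*\mathcal L$ is trivial, Lemma 2 shows that $\mathcal O(\mathbb C^*)$ is dense in $\mathcal O(X)$. If $\Omega$ were not simply connected, some cycle in $X$ would have nonzero index about a point $b\in\mathbb C\setminus\Omega$. By adding small circles about $0$, we could make its index about $0$ vanish. Integration over this cycle would annihilate $\mathcal O(\mathbb C^*)$ but not $1/(z-b)$, a contradiction. So $\Omega$ is simply connected, and $X\cong\mathbb C^*$ or $X\cong\mathbb D^*$ by the Riemann mapping theorem.

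Conversely, let $X=\mathbb C^*$. Admissibility forces $\psi(z)=az$ with $|a|\ne1$, and after an inversion $|a|<1$.

Now let $X=\mathbb D^*$. Then $\psi$ extends to an injective self-map of $\mathbb D$. If $b=\psi(0)$ were nonzero, $1/(z-b)$ could not be approximated on $\psi(X)$ by functions in $\mathcal O(X)$. So $\psi(0)=0$. Since $\psi$ is injective and is not a rotation, $a=\psi'(0)$ satisfies $0<|a|<1$, and all orbits tend to $0$.

In both cases Koenigs' theorem gives a coordinate near $0$ in which $\psi(z)=az$. Every orbit enters this coordinate neighbourhood, so $Y=\mathbb C^*/a^{\mathbb Z}$ is a torus.

A nonzero meromorphic section of $\mathcal L$ gives a meromorphic function $f$ on a punctured neighbourhood of $0$ with $f(z)=\omega(z)f(az)$. Choose a small circle $|z|=\varepsilon$ containing no zero or pole of $f$. Then $\deg\mathcal L$ is the number of zeros minus the number of poles of $f$ in $\{|a|\varepsilon<|z|<\varepsilon\}$. By the argument principle, this is the winding number of $f(z)/f(az)=\omega(z)$ along $|z|=\varepsilon$, which is $\kappa$. ∎

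*Proof of Theorem A.* The implication (2)⇒(1) is clear.

Assume (1). By Lemma 1 the pair is admissible and $\dim E(T)<\infty$. If $X\cong\mathbb C^*$ or $X\cong\mathbb D^*$, Lemma 7 and Theorem B(3) give $\kappa\ge1$. So (3) holds.

Assume (3). By Lemma 7, either $Y$ is non-compact, or $g=1$ and $\deg\mathcal L\ge1=2g-1$. In both cases $E(T)=0$ by Theorem B(3). Theorem B(1) now gives (2). ∎

**The Bès–Foster conjecture.** In [5] the conjecture is stated as follows. Let $\Omega\ni0$ be simply connected, let $a\Omega\subset\Omega$ with $0<|a|<1$, and let $F$ be entire. Then $C_{F(1/z),az}$ is not supercyclic on $\mathcal O(\Omega\setminus\{0\})$.

This follows from Theorem A. If the pair is admissible, then $\kappa$ is minus the number of zeros of $F$, so $\kappa\le0$. Thus condition 3 always fails, and the operator is not even weakly $N$-supercyclic for any $N$.

## 8. Proof of Theorem C

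### Part 1: supercyclic but not hypercyclic

Let $Y$ be a compact surface of genus $2$ with no nonconstant holomorphic map to an elliptic curve. Any genus $2$ curve with simple Jacobian will do, such as the classical example $y^2=x^5-1$. Let $\gamma$ be a non-separating simple closed curve on $Y$. Let $q:X\to Y$ be the infinite cyclic covering defined by intersection with $\gamma$, and let $\psi$ generate its deck group.

By (F1) there is a zero-free holomorphic $1$-form $\eta_0$ on $X$. Define $\omega$ by $\psi^*\eta_0=\omega\eta_0$. The pair $(\omega,\psi)$ is admissible, with $\widehat X=X$ and $\mathcal L=K_Y$. The map $f\mapsto f\eta_0$ identifies $T$ with $\psi^*$ acting on holomorphic $1$-forms. By Theorem B, it suffices to show that $\dim E(T)=1$.

Here $A_s$ acts on functions. A nonzero $w\in\ker A_s$ is a holomorphic section of a line bundle of degree $0$, so it has no zeros. Thus $v=e^{-s\tau}q^*w$ is a zero-free holomorphic function on $X$ with $v\circ\psi=e^{-s}v$.

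- If $\operatorname{Re}s\ne0$, then $v$ induces a holomorphic map from $Y$ to the elliptic curve $\mathbb C^*/e^{s\mathbb Z}$. This map is constant, so $v$ is constant.
- If $\operatorname{Re}s=0$, then $|v|$ descends to $Y$ and attains its maximum. Again $v$ is constant.

In either case it follows that $e^s=1$. By Lemma 4, the only eigenvalue of $T'$ is $1$, and its eigenspace is one-dimensional.

Let $\tilde\gamma$ be a lift of $\gamma$. It is a closed curve homologous to $\psi(\tilde\gamma)$. So $\ell(\eta)=\int_{\tilde\gamma}\eta$ satisfies $T'\ell=\ell$. Since $\gamma$ is not null-homologous, some holomorphic $1$-form $\eta_1$ on $Y$ has $\int_\gamma\eta_1\ne0$. The form $q^*\eta_1$ is fixed by $T$, and $\ell(q^*\eta_1)\ne0$.

Hence $\ell$ spans the eigenspace and does not lie in the range of $T'-1$. Therefore $E(T)=\mathbb C\ell$. ∎

### Part 2: hypercyclic but not mixing

We use the classical device of a skew product over a Liouville rotation.

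Put $m_1=1$. For $k\geq1$, recursively put $B_k=\sum_{j<k}b_jk^{m_j}$, choose $b_k>0$, and then choose a positive multiple $m_{k+1}$ of $2m_k$, so that
$$b_kk^{-m_k}\ge k(1+B_k),\qquad \varepsilon_k\big(B_k+b_kk^{m_k}\big)\le2^{-k},\quad\text{where }\varepsilon_k=\frac{4\pi m_k^2}{m_{k+1}}.\tag{6}$$
In particular $\varepsilon_k\to0$. Let
$$\theta=\sum_k\frac1{m_k},\qquad a=e^{2\pi i\theta},\qquad n_k=\frac{m_{k+1}}{2m_k}.$$
The number $m_k\theta$ lies within $2m_k/m_{k+1}$ of an integer, and $n_km_k\theta\equiv\frac12+o(1)\pmod 1$. Hence
$$|a^{nm_k}-1|\le\varepsilon_k\quad(0\le n\le m_k),\qquad a^{n_km_k}\to-1.\tag{7}$$

For $n\geq0$ define
$$h_n(z)=\sum_{j\ge1}b_j(a^{nm_j}-1)z^{m_j}.$$
By (6) and (7), the $j$-th term has modulus at most $2^{-j}$ when $n\le m_j$ and $|z|\le j$. So each $h_n$ is entire. Also $h_{n+1}(z)=h_n(z)+h_1(a^nz)$. Therefore
$$\psi(z,w)=(az,\,w+h_1(z))$$
is an automorphism of $M=\mathbb C^*\times\mathbb C$, with iterates $\psi^n(z,w)=(a^nz,\,w+h_n(z))$. Write $C_\psi f=f\circ\psi$.

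*The operator is not mixing.* By (6) and (7), $a^{m_k}\to1$ and $|h_{m_k}(z)|\le2^{1-k}$ for $|z|\le k$. So $\psi^{m_k}\to\mathrm{id}$ locally uniformly. Hence $C_\psi^{m_k}f\to f$ for every $f$. No sequence $(C_\psi^{m_k}f)_k$ is dense, so $C_\psi$ is not hereditarily hypercyclic.

If $K$ is a compact neighbourhood of a point $x_0$, then for large $k$ the image of $\{f:\sup_K|f|<1\}$ under $C_\psi^{m_k}$ misses $\{f:|f(x_0)|>1\}$. So $C_\psi$ is not mixing.

*The operator is hypercyclic.* On $1/k\le|z|\le k$ we have $|b_kz^{m_k}|\ge k(1+B_k)$. Since $n_k\le m_j$ for $j>k$, on the same annulus
$$\big|h_{n_k}(z)-b_k(a^{n_km_k}-1)z^{m_k}\big|\le2B_k+1\le\tfrac2k\,|b_kz^{m_k}|.$$
Put $u_k(z,w)=w/(2b_kz^{m_k})\in\mathcal O(M)$. Locally uniformly on $M$,
$$u_k\to0,\qquad u_k\circ\psi^{n_k}=\frac{a^{n_km_k}-1}{2a^{n_km_k}}+O(1/k)\to1.$$

Let $f_1,f_2\in\mathcal O(M)$ and let $K\subset M$ be compact. Fix $k$ such that $|u_k|\le\frac13$ on $K$ and $|u_k-1|\le\frac13$ on $\psi^{n_k}(K)$. By Runge's theorem there are polynomials $P_j$ tending uniformly to $0$ on $\{|\zeta|\le\frac13\}$ and to $1$ on $\{|\zeta-1|\le\frac13\}$. The functions
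$$F_j=f_1+P_j(u_k)\,\big(f_2\circ\psi^{-n_k}-f_1\big)$$
satisfy $F_j\to f_1$ and $F_j\circ\psi^{n_k}\to f_2$ uniformly on $K$. So $C_\psi$ is topologically transitive, and hence hypercyclic. ∎

Since $\mathbb C^*\times\mathbb C$ is a connected Stein manifold, this answers the question in [15, §1] in the negative.
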